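\documentclass[10pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,mathtools,stmaryrd}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\set}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator*{\Res}{Res}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Interleaved monotone orbifold Hurwitz numbers]{Topological recursion for interleaved monotone orbifold Hurwitz numbers: cut-and-join operators with several diagonals}
\author{Claude}
\date{Autonomous unpublished manuscript}

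\begin{document}

\begin{abstract}
We extend the Kramer--Popolitov--Shadrin theorem on monotone orbifold Hurwitz numbers to cut-and-join operators with several non-zero diagonals. The loop equations hold for all such operators. In a family containing the monotone orbifold case we determine exactly when the full topological recursion holds. The new spectral curves have infinitely many ramification points.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Interleaved monotone orbifold Hurwitz numbers}
Let $q,k\geq1$ and $\tau_0=(1,\dots,q)(q+1,\dots,2q)\cdots\in S_{qk}$. Transpositions $\tau_1,\dots,\tau_{l'}$ form a \emph{monotone} sequence when their larger entries weakly increase. An \emph{interleaved} sequence consists of transpositions $\rho_1,\dots,\rho_l$ and integers $1\leq k_1\leq\dots\leq k_l\leq k$ with $\rho_j\in S_{qk_j}$. Thus the cycles of $\tau_0$ are created one at a time, and at any stage one may transpose letters that already exist. For $\mu=(\mu_1,\dots,\mu_n)$ with $|\mu|=qk$ put
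\begin{equation}
h^\circ_{g,\mu}(\beta)\coloneqq|\mathrm{Aut}(\mu)|\sum_{l+l'=2g-2+n+k}\frac{\beta^l}{q^k(k+l)!}\,\#_{l,l'}(\mu).
\end{equation}
Here $\#_{l,l'}(\mu)$ counts the pairs of an interleaved and a monotone sequence such that $\tau_0\rho_1\cdots\rho_l\tau_1\cdots\tau_{l'}$ has cycle type $\mu$ and its factors generate a transitive group. At $\beta=0$ these are the monotone orbifold Hurwitz numbers of Do and Karev~\cite{DK}.

These numbers belong to a larger family. Let $\cF_r$ and $\cD_w$ act on the Schur function $s_\lambda(p)$ by the scalars
\[
\sum_i\Big((\lambda_i-i+\tfrac12)^r-(-i+\tfrac12)^r\Big)\qquad\text{and}\qquad\prod_{(i,j)\in\lambda}\big(1-w\hbar(j-i)\big)^{-1}.
\]
For polynomials $K(y)=\sum_{r\geq1}K_ry^r$ and $V(X)=\sum_{k\geq1}v_kX^k\neq0$ define
\begin{equation}\label{eq:Z}
Z\coloneqq\cD_w\exp\Big(\frac t\hbar\big(\hat K+\hat V\big)\Big)1,\qquad \hat K=\sum_rK_r\hbar^r\cF_r,\qquad \hat V=\sum_kv_kp_k.
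\end{equation}
To this or any other partition function we attach numbers, functions and differentials by
\begin{gather}\label{eq:genus}
\log Z=\sum_{g\geq0,\,n\geq1}\frac{\hbar^{2g-2+n}}{n!}\sum_{\mu_1,\dots,\mu_n\geq1}h^\circ_{g,\mu}\prod_i p_{\mu_i},\qquad H_{g,n}\coloneqq\sum_{\mu_1,\dots,\mu_n\geq1} h^\circ_{g,\mu}\prod_iX_i^{\mu_i},\\ \notag
\omega_{g,n}\coloneqq d_1\cdots d_nH_{g,n}+\delta_{g,0}\delta_{n,2}\frac{dX_1dX_2}{(X_1-X_2)^2}.
\end{gather}
On cycle types, $p_q$ appends a $q$-cycle, $\cF_2/2$ multiplies by a transposition, and $\cD_1$ multiplies by a monotone sequence. So $K=\beta y^2/2$, $V=X^q/q$, $t=w=1$ gives the numbers $h^\circ_{g,\mu}(\beta)$.

We can also write $Z=\exp\big(t(\hat K+\cD_w\hat V\cD_w^{-1})/\hbar\big)1$. The cut-and-join operator in this formula has components that raise the degree by different amounts. These components are called its \emph{diagonals}.

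\subsection{Topological recursion}
We write $x=\log X$. Our spectral curves consist of a meromorphic form $dx$ and a meromorphic function $y$ on $\C$, together with $B=dz_1dz_2/(z_1-z_2)^2$. Every zero $p$ of $dx$ has to be simple, with $y$ holomorphic and $dy\neq0$ there. Let $\sigma_p$ be the local involution preserving $x$, and let $\set n=\{1,\dots,n\}$. The Chekhov--Eynard--Orantin recursion~\cite{EO} states that $\omega_{0,1}=y\,dx$, $\omega_{0,2}=B$, and for $2g-1+n>0$
\begin{multline}\label{eq:TR}
\omega_{g,n+1}(z_0,z_{\set n})=\frac12\sum_p\Res_{z=p}\frac{\int_z^{\sigma_pz}B(\cdot,z_0)}{\omega_{0,1}(\sigma_pz)-\omega_{0,1}(z)}\\
\times\bigg[\omega_{g-1,n+2}(z,\sigma_pz,z_{\set n})+\sideset{}{'}\sum_{\substack{g_1+g_2=g\\ I\sqcup J=\set n}}\omega_{g_1,|I|+1}(z,z_I)\,\omega_{g_2,|J|+1}(\sigma_pz,z_J)\bigg].
\end{multline}
The prime excludes the terms containing $\omega_{0,1}$. An infinite sum over $p$ means the limit of the sums over the interiors of Jordan curves that exhaust $\C$. The curves we use are given in~\eqref{eq:Gamma}.

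The \emph{linear loop equation} at $p$ says that $\omega_{g,n+1}(z,z_{\set n})+\omega_{g,n+1}(\sigma_pz,z_{\set n})$ is holomorphic at $p$. The \emph{quadratic loop equation} says that the bracket in~\eqref{eq:TR}, taken without the prime, is holomorphic at $p$ and vanishes there to order two.

\subsection{Beyond the Do--Karev conjecture}
Do and Karev conjectured that the numbers $h^\circ_{g,\mu}(0)$ satisfy the recursion for $X=z(1-z^q)$, $y=z^q$. Kramer, Popolitov, and Shadrin proved this in~\cite{KPS}; their $x$ and $xy$ are our $X$ and $y$. The recursion is now known for polynomial weights~\cite{ACEH}, for large families of hypergeometric tau functions~\cite{BDKS24}, and in the presence of internal faces~\cite{BCCG}. Symplectic duality~\cite{ABDKS} gives a common framework for such results.

The closest earlier work is that of Hahn and Kramer~\cite{HK}. They attach a spectral curve to a general cut-and-join operator by means of a Hamiltonian flow, and they prove the recursion for generic rational operators with one non-zero diagonal. They ask for an extension to several diagonals, for an extension to arbitrary initial curves, and for a proof based on the flow. The three theorems below address these questions.

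\begin{theorem}\label{thm:main}
For every $q$ and every $\beta\in\C$ outside a countable set not containing $0$, the numbers $h^\circ_{g,\mu}(\beta)$ satisfy the topological recursion on the curve
\begin{equation}
y=z^q\,\frac{\tanh\lambda}{\lambda},\qquad X=\frac{z(1-y)}{(\cosh\lambda)^{2/q}},\qquad \lambda^2=\frac{q\beta z^q}{2}.
\end{equation}
\end{theorem}

The case $\beta=0$ is the theorem of~\cite{KPS}. For $\beta\neq0$ the form $dx$ has infinitely many zeros.

A Hamiltonian $\cH(X,y)$ defines a flow $\varphi_t$ by
\begin{equation}\label{eq:flow}
\dot X=-X\partial_y\cH,\qquad \dot y=X\partial_X\cH .
\end{equation}
The spectral curve of~\eqref{eq:Z} is given by $(\tilde X,y)=\varphi_t(z,0)$ for $\cH=K(y)+V(X)$, and $X=\tilde X(1-wy)$.

\begin{theorem}\label{thm:class}
Let $d=\deg V$. The partition function~\eqref{eq:Z} satisfies the topological recursion for almost all $(t,w)\in\C^2$ if and only if
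\begin{enumerate}
\item[(a)] $\deg K\leq1$, or
\item[(b)] $\deg K=2$ and $V=V_1X^{d/2}+V_2X^d$, with $V_1=0$ for odd $d$.
\end{enumerate}
In all other cases $\omega_{0,3}$ is multivalued on a set of $(t,w)$ of positive measure, and corrections of order $\hbar^2$ to $\cH$ do not change this.
\end{theorem}

Case (a) gives the double monotone Hurwitz numbers, for which the recursion is known~\cite{BDKS24}. Case (b) and the converse are new. By the converse, the full recursion does not extend to all cut-and-join operators. Its local part does, and for initial curves of any genus.

To state this, let $\Sigma$ be a connected Riemann surface and $(X,y)\colon\Sigma\to\C^2$ a holomorphic immersion such that $X$ has exactly one zero $o$, which is simple. We say that a partition function \emph{solves the loop equations on} $(\Sigma,X,y)$ if its $\omega_{g,n}$ are the expansions at $o$ of meromorphic differentials on $\Sigma^n$ with the following properties: $\omega_{0,1}=y\,dx$; the only pole of $\omega_{0,2}$ is the diagonal; the other $\omega_{g,n}$ have poles only at the zeros of $dx$; both loop equations hold at each simple zero. For example, $Z=1$ solves them on any domain $\Sigma\subset\C$ containing $0$, with $X=z$ and $y=0$.

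\begin{theorem}\label{thm:loop}
Let $Z^\ini$ solve the loop equations on $(\Sigma,X^\ini,y^\ini)$, where $dx^\ini$ has simple zeros. Let $\cH_t=\sum_{k\geq0}\hbar^{2k}\cH_{t,k}(X,y)$, with coefficients continuous in $t\in[0,1]$ and holomorphic on a domain in $\C^2$ containing the origin. Assume that the flow $\varphi_t$ of $\cH_{t,0}$ exists on the image of $\Sigma$ up to time $1$. Define $Z_t$ by $\hbar\partial_tZ_t=\hat\cH_tZ_t$ and $Z_0=Z^\ini$, with $\hat\cH_t$ as in~\eqref{eq:hat}. Then $Z_1$ solves the loop equations on $(\Sigma,\varphi_1(X^\ini,y^\ini))$, with the same $\omega_{0,2}$.
\end{theorem}

\subsection{Proof}
Suppose that both loop equations hold at a simple zero $p$ of $dx$ with $dy(p)\neq0$. Then the summand of~\eqref{eq:TR}  for $p$ is the principal part of $\omega_{g,n+1}$ at $z_0=p$, see~\cite[section 2]{BS}. So the recursion follows from three properties:
\begin{enumerate}
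\item $\omega_{0,1}=y\,dx$, $\omega_{0,2}=B$, and the other $\omega_{g,n}$ are meromorphic on $\C^n$ with poles only at the zeros of $dx$.
\item The loop equations hold at these zeros.
\item For $2g-2+n>0$, the form $\omega_{g,n}$ is the sum of its principal parts in the first variable.
\end{enumerate}
The second property comes from the proof of theorem~\ref{thm:loop}. Proposition~\ref{prop:proj} establishes all three in cases (a) and (b) for \emph{regular} parameters. Lemma~\ref{lem:regular} shows that almost all $(t,w)$ are regular, as are the values of $\beta$ in theorem~\ref{thm:main}. The converse in theorem~\ref{thm:class} is proposition~\ref{prop:branch}.\hfill$\Box$

\begin{remark}
The use of Hamiltonian flows and of the Moyal product in this setting is due to~\cite{HK}, where closed formulas are also obtained for a class of operators. The method of deriving loop equations from a closed formula comes from~\cite{BDKS24}. Recursions with infinitely many ramification points are studied in~\cite{Wel} for periodic and exponential curves; we do not use those results. Our classification covers the family~\eqref{eq:Z}. For other operators we prove only theorem~\ref{thm:loop}.
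\end{remark}

\subsection{Organization of the paper}
Section~\ref{sec:CJ} describes how a cut-and-join evolution acts on correlators. Section~\ref{sec:loop} proves theorem~\ref{thm:loop}. Section~\ref{sec:proj} treats cases (a) and (b), and section~\ref{sec:branch} excludes the others.

\section{The cut-and-join operator}\label{sec:CJ}

Put $\zeta(u)=e^{u/2}-e^{-u/2}$ and $\partial_x=X\partial_X$. A \emph{symbol} is an element of $\C[[X,y,\hbar]][X^{-1}]$. Define
\begin{gather}\notag
\cE(X,u)\coloneqq\frac1{\zeta(u\hbar)}\exp\Big(\sum_{k\geq1}\zeta(ku\hbar)X^{-k}\frac{p_k}k\Big)\exp\Big(\sum_{k\geq1}\zeta(ku\hbar)X^k\frac{\partial}{\partial p_k}\Big),\\ \label{eq:hat}
\hat a\coloneqq\Res_{X=0}dx\;a(X,\partial_u)\Big(\cE(X,u)-\frac1{\zeta(u\hbar)}\Big)\Big|_{u=0}.
\end{gather}
The last bracket equals $J+\frac{u\hbar}2{:}J^2{:}+O(u^2)$, where $J(X)=\sum_k(X^{-k}p_k+kX^k\partial/\partial p_k)$.

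We use two standard consequences of the boson--fermion correspondence, see~\cite[section 2]{OP} and~\cite{BDKS22}. First, for $k\neq0$ the operator with symbol $X^kf(y)$ acts on Schur functions by adding a ribbon of length $k$, or removing one of length $-k$. The coefficient is the usual sign times $f(\hbar c)$, where $c$ is the mean content of the ribbon. The operator with symbol $y^r$ is $\hbar^r\cF_r$. Second, up to a scalar, $[\hat a,\hat b]$ is the operator with symbol $[a,b]_\star=a\star b-b\star a$, where
\[
a\star b=a\exp\Big(\frac\hbar2\big(\overleftarrow{\partial_y}\overrightarrow{\partial_x}-\overleftarrow{\partial_x}\overrightarrow{\partial_y}\big)\Big)b .
\]

For an operator $O$ put $\langle O\rangle_Z=(OZ)|_{p=0}$, and let $\langle O_1\cdots O_n\rangle^\circ_Z$ denote the cumulants. For $n\geq2$ they do not change when scalars are added to the $O_i$. Put $\omega_n=\sum_g\hbar^{2g-2+n}\omega_{g,n}$. For Laurent polynomials $f_i(X)$ we have
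\begin{equation}\label{eq:test}
\langle\hat f_1\cdots\hat f_n\rangle_Z^\circ=\Res\ \omega_n\prod_if_i(X_i).
\end{equation}
Here and below $\Res$ without a subscript is the iterated residue at the origin, for $|X_1|\ll\dots\ll|X_n|$.

The next formulas are essentially those of~\cite{BDKS22,BDKS23}. Let $y_i=\partial_xH_{0,1}(X_i)$. Moving all derivatives in $p$ to the right gives
\[
\Big\langle\prod_i\cE(X_i,u_i)\Big\rangle_Z=e^S\prod_i\frac{e^{u_iy_i}}{\zeta(u_i\hbar)},
\]
where
\begin{equation}\label{eq:S}
S=\sum_{i<j}\zeta(u_i\hbar\partial_{x_i})\zeta(u_j\hbar\partial_{x_j})\log\Big(1-\frac{X_i}{X_j}\Big)+\log Z\Big|_{p_k=\sum_i\zeta(ku_i\hbar)X_i^k}-\sum_iu_iy_i .
\end{equation}
In the middle term each argument of each $H_{g,k}$ is acted on by some $\zeta(u_i\hbar\partial_x)$ and then set to $X_i$. For $i\neq j$ the first sum combines with $H_{0,2}(X_i,X_j)$ into derivatives of $\omega_{0,2}/dx_idx_j$. We define $A_r$, for $r=(r_1,\dots,r_n)$, by
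\[
\Big\langle\prod_i\cE(X_i,u_i)\Big\rangle^\circ_Z=e^{\sum u_iy_i}\sum_rA_r\prod_iu_i^{r_i}.
\]

\begin{lemma}\label{lem:corr}
Let $Z$ have an expansion~\eqref{eq:genus}. For $n\geq2$ only indices $r_i\geq0$ occur, the $\hbar^{2-n}A_r$ are power series in $\hbar^2$, and finitely many $r$ contribute to each order. For all symbols $a_i$, $b$ we have
\begin{align}\label{eq:corr}
\langle\hat a_1\cdots\hat a_n\rangle_Z^\circ&=\Res\sum_rA_r\prod_i(\partial_y^{r_i}a_i)(X_i,y_i)\,dx_i,\qquad n\geq2,\\ \label{eq:corr1}
\langle\widehat{\partial_xb}\rangle_Z&=\Res\Big(-\frac1\hbar b(X_1,y_1)\,dy_1+\sum_{r\geq0}A_r\,(\partial_y^r\partial_xb)(X_1,y_1)\,dx_1\Big).
\end{align}
\end{lemma}

\begin{proof}
A term of $S$ that involves a set $I$ of indices is divisible by $\prod_{i\in I}u_i$. It is even in $\hbar$, of order at least $\max(2,2|I|-2)$. The cumulant keeps the products of terms whose index sets connect $\set n$. This gives the first assertions, and~\eqref{eq:corr} follows from~\eqref{eq:hat}.

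For $n=1$ there is also the term $A_{-1}=1/\hbar$. Together with $-1/\zeta(u\hbar)$ it contributes to the integrand the function $\hbar^{-1}\int_0^{y_1}\partial_xb\,dy$ and constant multiples of $(\partial_y^r\partial_xb)(X_1,0)$. The latter give no residue. Integrating the former by parts gives~\eqref{eq:corr1}.
\end{proof}

Let $\cH_t$ be as in theorem~\ref{thm:loop}, and define $U_t$ by $\hbar\partial_tU_t=\hat\cH_tU_t$ and $U_0=1$. Since $\hat\cH_t$ does not lower the degree, $U_t$ is an invertible operator on $\C((\hbar))[[p]]$. It preserves the value at $p=0$, so
\begin{equation}\label{eq:heis}
\langle O_1\cdots O_n\rangle^\circ_{U_tZ}=\langle(U_t^{-1}O_1U_t)\cdots(U_t^{-1}O_nU_t)\rangle_Z^\circ .
\end{equation}
The following lemma is a formal version of Egorov's theorem.

\begin{lemma}\label{lem:egorov}
Up to a scalar, $U_t^{-1}\hat aU_t$ has the symbol $\sE_ta=\mathsf R_t(a\circ\varphi_t)$. Here $\mathsf R_t=1+O(\hbar^2)$ is a series in $\hbar^2$ of differential operators, whose coefficients are holomorphic wherever $\varphi_t$ is defined. Moreover, $\sE_t1=1$ and $\sE_t$ preserves $\star$.
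\end{lemma}

\begin{proof}
The operator $L_t=\hbar^{-1}[\,\cdot\,,\cH_t]_\star$ is a series in $\hbar^2$ of differential operators that kill constants. Its leading term $L_t^0$ is the vector field~\eqref{eq:flow}. For $\sE_t=\mathsf R_t\varphi_t^*$, the equation $\partial_t\sE_t=\sE_tL_t$ reads
\[
\partial_t\mathsf R_t=\mathsf R_t\,\varphi_t^*(L_t-L_t^0)(\varphi_t^*)^{-1},\qquad \mathsf R_0=1 .
\]
It is solved order by order in $\hbar^2$ by integrating in $t$. As $L_t$ is a derivation of $\star$, the operator $\sE_t$ preserves $\star$.

The flow fixes the line $X=0$ pointwise, so $\sE_t$ acts on symbols. The symbol $b_s=\sE_s^{-1}\sE_ta$ satisfies $\partial_sb_s=-L_sb_s$. Hence $\partial_s(U_s^{-1}\hat b_sU_s)$ is a scalar, and it remains to compare $s=0$ with $s=t$.
\end{proof}

For the monotone operator the action on ribbons gives $\cD_w^{-1}\hat a\cD_w=\widehat{\sE^\cD a}$, where
\begin{equation}\label{eq:ED}
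\sE^\cD\big(X^kf(y)\big)=X^kf(y)\exp\Big(\frac{\zeta(k\hbar\partial_y)}{\zeta(\hbar\partial_y)}\log(1-wy)\Big).
\end{equation}
For $k\geq0$ the exponential is the polynomial $\prod_{j=1}^k\big(1-wy-w\hbar(j-\frac{k+1}2)\big)$. Expanding~\eqref{eq:ED} in $\hbar$, we get
\begin{equation}\label{eq:ej}
\sE^\cD a=\sum_{j\geq0}e_j(y)\,(\partial_x^ja)\big(X(1-wy),y\big).
\end{equation}
Here $e_0=1$, and the other $e_j$ are power series without constant term in $\big(w\hbar/(1-wy)\big)^2$.

\section{Loop equations}\label{sec:loop}

We keep the assumptions of theorem~\ref{thm:loop} and put $Z=Z_1$, $\sE=\sE_1$, and $(X,y)=\varphi_1(X^\ini,y^\ini)$. By~\eqref{eq:S}, the coefficients $A_r^\ini$ of $Z^\ini$ are meromorphic on $\Sigma^n$. Their poles lie on the diagonals and at the zeros of $dx^\ini$. We first put the loop equations in a form that refers to arbitrary functions on the plane.

\begin{lemma}\label{lem:res}
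Let $n\geq2$ and $p\neq o$, and let $a$ be holomorphic near $(X^\ini(p),y^\ini(p))$. For all $r_2,\dots,r_n$ and generic $z_2,\dots,z_n$,
\[
\Res_{z_1=p}\sum_{r_1}A^\ini_r\,(\partial_y^{r_1}a)(X_1^\ini,y_1^\ini)\,dx_1^\ini=0 .
\]
\end{lemma}

\begin{proof}
If $dx^\ini(p)\neq0$, the form is holomorphic at $p$. This is the only case that occurs for $Z^\ini=1$.

Otherwise we use the higher loop equations of~\cite[corollary 3.4]{DKPS}, see also~\cite[lemma 4.3]{KPS} and~\cite[section 2]{BDKS24}. They state the following. If the linear and quadratic loop equations hold at $p$, then each coefficient in $u$ and $\hbar$ of $\langle\cE(X_1,u)J(X_2)\cdots J(X_k)\rangle^\circ$, added to its image under $z_1\mapsto\sigma_pz_1$, is holomorphic at $p$.

Each $\cE(X_j,u_j)$ is a normally ordered series in the derivatives of $J(X_j)$. So $\langle\prod_i\cE(X_i,u_i)\rangle^\circ$ is obtained from these correlators by linear operations in the variables other than $z_1$, and it has the same property. This proves the lemma for $a=f(X)y^k$ with $f$ holomorphic. The general case follows, since at each order in $\hbar$ the residue depends on a finite jet of $a$.
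\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:loop}]
For $\nu\in\{0,1\}$ and a function $f(X)$, lemma~\ref{lem:egorov} gives
\[
\big(\partial_y^r\,\sE(fy^\nu)\big)(X^\ini,y^\ini)=\sum_jc^\nu_{r,j}\cdot(\partial_x^jf)(X).
\]
The sum is finite at each order in $\hbar$. The $c^\nu_{r,j}$ do not depend on $f$, and they are meromorphic on $\Sigma$ and holomorphic away from $o$.

Let $n\geq2$. Combine~\eqref{eq:test}, \eqref{eq:heis} and~\eqref{eq:corr}, and integrate by parts. As the $f_i$ are arbitrary, we get
\begin{equation}\label{eq:closed}
\omega_n=\sum_{r,j}\prod_{i=1}^n\Big(-d_i\circ\frac1{dx_i}\Big)^{j_i}\Big(A_r^\ini\prod_{i=1}^nc^0_{r_i,j_i}(z_i)\,dx_i^\ini\Big).
\end{equation}
This shows that only the powers $\hbar^{2g-2+n}$ occur, that the $\omega_{g,n}$ are meromorphic on $\Sigma^n$, and that $\omega_{0,2}=\omega_{0,2}^\ini$. For $2g-2+n>0$ the expansion at $(o,\dots,o)$ is a power series. Hence there is no pole along the irreducible divisors $z_i=z_j$ and $z_i=o$.

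For every $n\geq1$ put
\[
\cQ(z,z')=\omega_{n+1}(z,z',z_2,\dots,z_n)+\sum_{I\sqcup J=\{2,\dots,n\}}\omega_{|I|+1}(z,z_I)\,\omega_{|J|+1}(z',z_J).
\]
Let $\cQ(z)$ be its restriction to $z'=z$, where for $n=1$ we first subtract $dXdX'/(X-X')^2$. Put $\Omega^0=\omega_n$ and $\Omega^1=\hbar\cQ(z_1)/(2dx_1)$. The operator with symbol $fy$ is $\frac\hbar2\Res f\,{:}J^2{:}\,dx$. So for $n\geq2$ the form $\Omega^1$ is given by~\eqref{eq:closed} with $c^1$ in place of $c^0$ in the first variable.

Now let $p\neq o$, and let $f$ be holomorphic near $X(p)$. We undo the integration by parts in $z_1$, this time at $p$, and apply lemma~\ref{lem:res} to $a=\sE(fy^\nu)$. This gives
\begin{equation}\label{eq:key}
\Res_{z_1=p}f(X_1)\,\Omega^\nu=0,\qquad\nu=0,1.
\end{equation}

For $n=1$ we use the identity $[\hat a,\hat y]=-\hbar\,\widehat{\partial_xa}$ with $a=fy^\nu$. Let $\mathcal I(z_1,z_2)$ be the integrand of~\eqref{eq:corr} for $Z^\ini$ and the symbols $\sE a$, $\sE y$. The two terms of the commutator correspond to the two orders of residues, so
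\[
\hbar\Res_{z_1=o}f(X_1)\,d\Big(\frac{\Omega^\nu}{dx_1}\Big)=\Big(\Res_{z_2=o}\Res_{z_1=o}-\Res_{z_1=o}\Res_{z_2=o}\Big)\mathcal I=\Res_{z_1=o}\Res_{z_2=z_1}\mathcal I .
\]
Write $\Res_{z_2=z_1}\mathcal I=\sum_j\vartheta_j\,\partial_x^jf$, with meromorphic forms $\vartheta_j$ that are series in $\hbar^2$. Then
\begin{equation}\label{eq:closed1}
\hbar\,d\Big(\frac{\Omega^\nu}{dx}\Big)=\sum_j\Big(-d\circ\frac1{dx}\Big)^j\vartheta_j .
\end{equation}
For $\nu=0$ the form $\vartheta_0$ is obtained from $\sE a=1$. In that case the pole of $\mathcal I$ on the diagonal comes from terms linear in the $z_2$-derivatives of $\omega_{0,2}(z_1,z_2)$, with coefficients depending on $z_2$ only. Therefore $\vartheta_0$ is exact. Thus $\omega_1/dx$ is meromorphic on $\Sigma$. The leading term of~\eqref{eq:closed1} is $dy$, so $\omega_{0,1}=y\,dx$.

The same exchange of residues at $p$, together with lemma~\ref{lem:res} in each of the two variables, gives
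\begin{equation}\label{eq:key1}
\Res_{z=p}f(X)\,d\Big(\frac{\Omega^\nu}{dx}\Big)=0 .
\end{equation}
Since $X(p)\neq0$, every germ at $X(p)$ is of the form $\partial_xf$. Hence~\eqref{eq:key} holds for $n=1$ as well.

If $dx(p)\neq0$, then~\eqref{eq:key} says that $\omega_n$ is holomorphic at $p$. If $p$ is a simple zero of $dx$, it says that $\Omega^\nu+\sigma_p^*\Omega^\nu$ is holomorphic. For $\nu=0$ this is the linear loop equation. For $\nu=1$ it says that $\cQ(z)+\cQ(\sigma_pz)$ is $dx^2$ times a holomorphic function.

Finally, symmetrize $\cQ(z,z')$ under $\sigma_p$ in both variables, and subtract $2dXdX'/(X-X')^2$ if $n=1$. By the linear loop equations the result is holomorphic near $(p,p)$. Being invariant, it is divisible by $dx\,dx'$. On the diagonal it equals $\cQ(z)+\cQ(\sigma_pz)+2\cQ(z,\sigma_pz)$. So $\cQ(z,\sigma_pz)$ is $dx^2$ times a holomorphic function, which is the quadratic loop equation.
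\end{proof}

\begin{remark}\label{rem:local}
The proof applies to~\eqref{eq:Z}, with $Z^\ini=1$ and $\sE=\sE_t\sE^\cD$. Formulas~\eqref{eq:closed} and~\eqref{eq:closed1} show that the $\omega_{g,n}$ are meromorphic as soon as $dx$, $y$ and the coefficients of $\sE$ are. The conclusions at a point $p\neq o$ hold if $X$, $y$ and these coefficients are holomorphic there and $X(p)\neq0$. More generally, \eqref{eq:key} for $n\geq2$ and~\eqref{eq:key1} hold for a given $f$ whenever $\sE(fy^\nu)$ and $\sE y$ are holomorphic at $p$.
\end{remark}

\section{The projection property}\label{sec:proj}

In this section $(K,V)$ is of type (a) or (b). A tilde refers to $\tilde Z=\exp(t\hat\cH/\hbar)1$, so that $Z=\cD_w\tilde Z$. We put $\xi=\log z$ and $D=d/d\tilde x$.

In case (a) we have $K=\gamma y$ and $\tilde X=ze^{-\gamma t}$, and $y$ is a polynomial in $z$. The function $\log\tilde Z$ is linear in $p$. In this case we put $C=1$.

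In case (b) write $K=\beta y^2/2+\gamma y$ and $m=d/2$. Lemma~\ref{lem:morse} will show that
\begin{equation}\label{eq:curve}
\tilde X=zC^{-1/m},\qquad \beta y+\gamma=\frac{\partial_tC}{mC},
\end{equation}
where $C$ is the entire function
\begin{equation}\label{eq:C}
C(t,z)=\cosh\lambda t+m\gamma\frac{\sinh\lambda t}\lambda-m^2\beta V_1z^m\frac{\cosh\lambda t-1}{\lambda^2},\qquad\lambda^2=m^2\big(2\beta V(z)+\gamma^2\big).
\end{equation}

We call $(t,w)$ \emph{regular} if $w\neq0$, $y$ is not constant, and all zeros in $z$ of $C$, $1-wy$ and $dx$ are simple.

\begin{proposition}\label{prop:proj}
For regular $(t,w)$, properties (1)--(3) of the introduction hold.
\end{proposition}

Remark~\ref{rem:local} leaves three places to examine: the zeros of $C$, where the flow escapes to infinity, the zeros of $1-wy$, and $z=\infty$. We treat the first and the last for $\tilde Z$ by the cut-and-join equation, and then show that $\cD_w$ preserves the outcome. Lemmas~\ref{lem:morse}, \ref{lem:holo} and~\ref{lem:tame} concern case (b).

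\begin{lemma}\label{lem:morse}
The flow is given by~\eqref{eq:curve}. The coefficients of $\sE_t$ are meromorphic in $(t,X,y)\in\C^3$, and holomorphic at the points $(t,z,0)$ with $C(t,z)\neq0$.
\end{lemma}

\begin{proof}
We use the closure relation of the Morse oscillator, cf.~\cite{OS}. Let $\psi=X^{-m}$ and $L=\hbar^{-1}[\,\cdot\,,\cH]_\star$. A direct computation gives
\[
L\psi=m(\beta y+\gamma)\psi,\qquad L^2\psi=m^2(2\beta\cH+\gamma^2)\psi-m^2\beta V_1=\Lambda\psi-m^2\beta V_1,
\]
where $\Lambda a=m^2\beta(\cH\star a+a\star\cH)+(m^2\gamma^2-m^4\beta^2\hbar^2/4)a$. The operator $\Lambda$ commutes with $L$, and the Taylor series of $\sE_t$ in $t$ is $e^{tL}$. Hence
\[
\sE_t\psi=\cosh(t\sqrt\Lambda)\,\psi+\frac{\sinh(t\sqrt\Lambda)}{\sqrt\Lambda}L\psi-m^2\beta V_1\frac{\cosh(t\sqrt\Lambda)-1}{\Lambda}\,1,\qquad \sE_tL\psi=\partial_t\sE_t\psi .
\]
At $\hbar=y=0$ this is~\eqref{eq:curve}.

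The leading term $\Lambda_0$ of $\Lambda$ is multiplication by a polynomial, and the other terms are differential operators with polynomial coefficients. Expand the resolvent of $\Lambda$ in $\hbar$. For an entire function $F$, this writes each coefficient of $F(\Lambda)$ as a finite sum of functions $F^{(l)}(\Lambda_0)$ times such operators. So the coefficients of $X^m\sE_t\psi$ and $X^m\sE_tL\psi$ are entire.

Every monomial in $\psi$ and $L\psi$ is a $\star$-polynomial in them. Its image under $\sE_t$ is therefore holomorphic for $X\neq0$, on a double cover if $d$ is odd. At each order in $\hbar$ we can write $\sE_ta$ as a finite sum $\sum_lc_l\,(\partial^la)\circ\varphi_t$ in the coordinates $(\psi,L\psi)$. The $c_l$ are polynomials in the components of $\varphi_t$ and in the images of monomials, so they are holomorphic too. Returning to $\partial_x$ and $\partial_y$ creates poles only where $\psi\circ\varphi_t=0$. Near $X=0$ the coefficients are single-valued and holomorphic by lemma~\ref{lem:egorov}, so they descend from the cover.
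\end{proof}

Conservation of $\cH$ reads $(\partial_tC)^2=\lambda^2C^2-2m^2\beta(V_1z^mC+V_2z^{2m})$. Moreover $C(t,0)=e^{m\gamma t}\neq0$. So $\partial_tC\neq0$ on the curve $C=0$, and no component of this curve is a line $t=\mathrm{const}$. In particular, $\partial_zC$ has isolated zeros on this curve.

\begin{lemma}\label{lem:regular}
For all but countably many $t$, the pair $(t,w)$ is regular for all but countably many $w$. In theorem~\ref{thm:main}, the pair $(1,1)$ is regular for $\beta=0$ and for all but countably many $\beta$.
\end{lemma}

\begin{proof}
For all but countably many $t$, the zeros of $C$ are simple and $y$ is not constant. The function $\Phi=y+Dy$ does not depend on $w$. It is not constant either, as its Taylor series at $0$ shows. We have $dx=(1-w\Phi)\,d\tilde x/(1-wy)$. The flow is a local biholomorphism, so $d\tilde x$ and $dy$ have no common zero. Hence for $w\neq0$ no zero of $dx$ is a zero of $d\tilde x$. It therefore suffices that $1/w$ is a critical value of neither $y$ nor $\Phi$.

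In theorem~\ref{thm:main} with $\beta\neq0$, the function $C=\cosh\lambda$ has simple zeros. Rescaling $z$ shows that regularity depends only on $w/\beta$. The case $\beta=0$ is immediate.
\end{proof}

We now write down the cut-and-join equation. We have $\hbar\partial_t\langle\hat f_1\cdots\hat f_n\rangle^\circ_{\tilde Z}=\sum_i\langle\hat f_1\cdots[\hat f_i,\hat\cH]\cdots\hat f_n\rangle^\circ_{\tilde Z}$. The commutator $[\hat f,\hat\cH]$ has the symbol $-\hbar(\beta y+\gamma)\partial_xf$, up to a scalar that affects only $\tilde\omega_{0,1}$. Since $\partial_t\tilde x=-(\beta y+\gamma)$, the terms containing $\gamma$ or $\tilde\omega_{0,1}$ turn $\partial_t$ at fixed $\tilde X_i$ into $\partial_t$ at fixed $z_i$. For $2g-2+n>0$ we obtain
\begin{equation}\label{eq:CJ}
\partial_t\tilde H_{g,n}=\frac\beta2\sum_{i=1}^n\bigg[D_iD'\tilde H_{g-1,n+1}(z',z_{\set n})\Big|_{z'=z_i}+\sideset{}{'}\sum_{\substack{g_1+g_2=g\\ I\sqcup J=\set n\setminus\{i\}}}D_i\tilde H_{g_1,|I|+1}(z_i,z_I)\,D_i\tilde H_{g_2,|J|+1}(z_i,z_J)\bigg]-\beta\delta_{g,0}\delta_{n,3}.
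\end{equation}
In the products, $\tilde H_{0,2}(z_i,z_j)$ is replaced by the primitive $\log(1-z_j/z_i)$ of $B$. Indeed, the computation shows that both sides agree after applying $d_1\cdots d_n$, and both vanish on each hyperplane $z_i=0$.

Put $N=mC-z\partial_zC$ and $G=1/\partial_\xi\tilde x=mC/N$, so that $D=G\partial_\xi$. The Schwarzian derivative of $z$ with respect to $\tilde x$ is
\begin{equation}\label{eq:schwarz}
\{z,\tilde x\}=G\,\partial_\xi^2G-\tfrac12(\partial_\xi G)^2-\tfrac12G^2 .
\end{equation}
For $j,k\geq1$ the restriction of $D_1^jD_2^k\tilde H_{0,2}$ to the diagonal is a polynomial in $\{z,\tilde x\}$ and its $D$-derivatives. To see this, use $d_1d_2\tilde H_{0,2}=d_1d_2\log\frac{z_1-z_2}{\tilde X_1-\tilde X_2}$ and write $z$ as a ratio of two solutions of $2D^2f+\{z,\tilde x\}f=0$.

\begin{lemma}\label{lem:holo}
For $2g-2+n>0$, the function $\tilde H_{g,n}$ extends holomorphically to the subset of $\C^{n+1}$ where all $N(t,z_i)\neq0$.
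\end{lemma}

\begin{proof}
We use induction on $2g-2+n$. By lemma~\ref{lem:morse} and remark~\ref{rem:local}, the form $\tilde\omega_{g,n}$ is meromorphic on $\C^{n+1}$. Its poles lie on the divisors $C(t,z_i)=0$ and $N(t,z_i)=0$. At a generic point of the first divisor $N\neq0$, so $G$ is holomorphic there. By~\eqref{eq:CJ} and the induction hypothesis, $\partial_t\tilde\omega_{g,n}$ has no pole along this divisor. Since $\partial_tC\neq0$ on it, neither has $\tilde\omega_{g,n}$.

If the zeros of $C(t,\cdot)$ are simple, then $C\neq0$ at the zeros of $N$. The residues of $\tilde\omega_{g,n}$ there vanish by~\eqref{eq:key} with $f=1$. By continuity all periods vanish for every $t$, and we can integrate from the origin.
\end{proof}

We turn to $z\to\infty$. Consider the set of zeros of
\[
\cosh\alpha\,(\cosh\alpha-\alpha\sinh\alpha)\,(\sinh^2\alpha-m).
\]
It does not contain $0$. The large zeros of the middle factor are $\pi ik+o(1)$, one for each large $|k|$. So the set is uniformly separated, and the moduli of its large points approach multiples of $\pi/2$. Choose $\delta<\pi/8$ such that the discs of radius $2\delta$ around its points are disjoint and miss $0$. Let $\mathcal G$ be the complement of the open discs of radius $\delta$.

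Fix a regular pair $(t,w)$. For large $k$ the set
\begin{equation}\label{eq:Gamma}
\Gamma_k=\big\{z:|\lambda(z)t|=\pi(k+\tfrac14)\big\}
\end{equation}
is a Jordan curve around $0$ on which $\lambda(z)t\in\mathcal G$. Its length and its distance from $0$ both have order $k^{1/m}$. In case (a) we let $\Gamma_k$ be the circle $|z|=k$.

Fix points $z_2^*,\dots,z_n^*$ in general position. Choose a polygonal path from $0$ to $t$ that does not return to $0$ and avoids the zeros of all $N(\cdot,z_j^*)$. For $z\in\Gamma_k$, insert circular detours of radius $\delta/|\lambda(z)|$ to get a path $\mathcal P_z$ along which $\alpha\coloneqq\lambda(z)s\in\mathcal G$. The lengths of these paths are bounded. There is also a constant $M$ with $1+|\lambda(z)s'|\leq M(1+|\lambda(z)s|)$ whenever $s'$ precedes $s$. Put
\[
\Delta_c(s,z)=\big\{z':|\log(z'/z)|<c/(1+|\alpha|)\big\}.
\]
We call a function of the time $s$ and of several points \emph{tame} if for some $c>0$ the following holds. The function is holomorphic and bounded when each point lies in $\Delta_c(s,z)$ or within distance $c$ of some $z_j^*$. The bound has to be uniform in large $k$, in $z\in\Gamma_k$, and in $s\in\mathcal P_z$.

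\begin{lemma}\label{lem:tame}
The Schwarzian~\eqref{eq:schwarz}, the functions $\tilde H_{g',n'}$ with $2g'-2+n'>0$, and all their $D$-derivatives are tame.
\end{lemma}

\begin{proof}
For small $c$, the value of $\alpha$ changes by less than $\delta/2$ on $\Delta_c$. There~\eqref{eq:C} gives $C=(1+o(1))\cosh\alpha$ as $k\to\infty$. We have $\partial_\xi\alpha=(m+o(1))\alpha$, so Cauchy's estimates give
\begin{equation}\label{eq:est}
\partial_\xi\tilde x=1-\alpha\tanh\alpha+o(1+|\alpha|).
\end{equation}
Thus $|G|$ is comparable to $1/(1+|\alpha|)$. By Cauchy's estimates again, the Schwarzian is tame and $D$ preserves tameness. Integration in $s$ along $\mathcal P_z$ also preserves tameness, because $\Delta_{c/M}(s,z)\subset\Delta_c(s',z)$ when $s'$ precedes $s$.

We now use induction on $2g'-2+n'$. By lemma~\ref{lem:holo}, $\partial_s\tilde H_{g',n'}$ is holomorphic on the polydiscs in question. Restrict the points to concentric circles whose radii are distinct fixed fractions of the radii of the discs. Then every factor $D_i\log(1-z_j/z_i)=G(z_i)z_j/(z_i-z_j)$ is bounded, so the right hand side of~\eqref{eq:CJ} is bounded. By the maximum principle $\partial_s\tilde H_{g',n'}$ is tame. Since $\tilde H_{g',n'}$ vanishes at $s=0$, it is tame too.
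\end{proof}

\begin{lemma}\label{lem:mono}
For $2g-2+n>0$, the form $\omega_{g,n}$ has a primitive $F$ in $z_1$ which is a polynomial, with coefficients depending only on $z_2,\dots,z_n$, in the following functions of $z_1$ and their $D$-derivatives:
\begin{enumerate}
\item[(i)] $\{z_1,\tilde x_1\}$, the functions $1/(z_1-z_j)$, and the $D$-derivatives of order $\geq0$ of the $\tilde H_{g',n'}$ with $2g'-2+n'>0$, evaluated at points among $z_1,\dots,z_n$;
\item[(ii)] $1/(1-wy)$, $D\log(1-wy)$, and $d\tilde x/dx$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $n\geq2$. We have $\langle\prod_i\hat f_i\rangle_Z^\circ=\langle\prod_i\widehat{\sE^\cD f_i}\rangle^\circ_{\tilde Z}$. So $\omega_n$ is given by~\eqref{eq:closed} with $Z^\ini=\tilde Z$ and $\sE=\sE^\cD$. By~\eqref{eq:ej}, each $c^0_{r,j}$ is at every order in $\hbar$ a polynomial in $1/(1-wy)$ divisible by $(1-wy)^{-r}$. Moreover $c^0_{r,0}=\delta_{r,0}$.

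By~\eqref{eq:S}, the function $\tilde A_r$ depends on $z_1$ through the functions (i), their derivatives, and the $D^ly(z_1)$ with $l\geq2$. Each $D^ly(z_1)$ comes with $u_1^{l+1}$. So a monomial of $\tilde A_r$ contains at most $r_1$ such factors, and each can be paired with a factor $1/(1-wy)$. The quotient $D^ly/(1-wy)$ is a polynomial in $D\log(1-wy)$ and its derivatives. Since $d/dx=(d\tilde x/dx)D$, the terms of~\eqref{eq:closed} with $j_1\geq1$ have primitives of the required form.

If $j_1=0$, then $r_1=0$. In this case $\tilde A_r\,d\tilde x_1$ is a linear combination of the differentials of functions (i), with coefficients independent of $z_1$.

For $n=1$ apply~\eqref{eq:corr1} to $b=\sE^\cD f$, and note that $\sE^\cD$ commutes with $\partial_x$. The sum over $r\geq0$ is treated as before. The first term contributes
\[
\frac1\hbar\,y\,dx-\frac1\hbar\sum_{j\geq1}\Big(-d\circ\frac1{dx}\Big)^{j-1}(e_j\,dy)
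\]
to $\omega_1$. The $e_j$ with $j\geq1$ are divisible by $(1-wy)^{-2}$, so each term of this sum has a primitive of the required form.
\end{proof}

\begin{proof}[Proof of proposition~\ref{prop:proj}]
By remark~\ref{rem:local}, lemma~\ref{lem:morse} and~\eqref{eq:ej}, the $\omega_{g,n}$ are meromorphic, with $\omega_{0,1}=y\,dx$ and $\omega_{0,2}=B$. The zeros of $C$ and of $1-wy$ are poles of $dx$. So the loop equations hold at every zero of $dx$. We also have $dy\neq0$ there, since $d\tilde x$ and $dy$ have no common zero. This gives property (2). Let $2g-2+n>0$. For property (1) it remains to exclude poles at the zeros of $C$ and of $1-wy$.

At a zero of $C$ we have $N\neq0$. So $G$ and the functions (i) of lemma~\ref{lem:mono} are holomorphic there. The function $y$ has a simple pole, $G$ has a simple zero, and $dx/d\tilde x=1+D\log(1-wy)$ takes the value $1+m$. Hence the functions (ii) are holomorphic as well, and so is $F$.

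At a zero $p$ of $1-wy$, the function $X$ is a local coordinate. By~\eqref{eq:ED}, $\sE(X^k)$ is holomorphic at $p$ for all $k\geq0$, and so is $\sE y$. For $n\geq2$, equation~\eqref{eq:key} with $f=X^k$ shows that $\omega_{g,n}$ is holomorphic at $p$. For $n=1$, equation~\eqref{eq:key1} shows that $\omega_{g,1}/dx$ is holomorphic, so $\omega_{g,1}$ has at most a simple pole. It has the meromorphic primitive $F$, so it has no pole.

We claim that $F$ is bounded on the curves $\Gamma_k$, uniformly in large $k$, for $z_j$ near $z_j^*$. In case (a) this is clear: the $\tilde H_{g',n'}$ vanish, $D=z\partial_z$, and $dx/d\tilde x\to1+\deg y$. In case (b), lemma~\ref{lem:tame} bounds the functions (i) and their derivatives. On $\Delta_c(t,z)$ the modulus of $\tanh\alpha$ is bounded above and below, and~\eqref{eq:curve} and~\eqref{eq:est} give
\[
y=\frac{\lambda}{m\beta}\big(\tanh\alpha+o(1)\big),\qquad \frac{dx}{d\tilde x}=1+D\log(1-wy)=1-\frac m{\sinh^2\alpha}+o(1).
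\]
By the choice of $\mathcal G$, the functions (ii) are bounded there, and hence so are their $D$-derivatives on a smaller disc. This proves the claim. (The last estimate also holds near the solutions of $\sinh^2\alpha=m$, so by Rouch\'e's theorem $dx$ has infinitely many zeros.)

By Cauchy's formula, $\omega_{g,n}$ differs from the sum of its principal parts inside $\Gamma_k$ by
\[
\frac{dz_1}{2\pi i}\oint_{\Gamma_k}\frac{F(z)\,dz}{(z-z_1)^2}.
\]
This tends to zero as $k\to\infty$, locally uniformly in $z_1$ and in generic $z_2,\dots,z_n$. By the maximum principle it does so for all $z_2,\dots,z_n$ away from the zeros of $dx$. This is property (3).
\end{proof}

\section{Branching in the remaining cases}\label{sec:branch}

\begin{proposition}\label{prop:branch}
Let $(K,V)$ be of neither type (a) nor type (b). There is a non-empty open set of $t$ such that, for each of them and all but at most two $w$, the continuation of $\omega_{0,3}$ in $z_1$ is multivalued. This remains true if terms of order $\hbar^2$ are added to $\cH$.
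\end{proposition}

The argument is a form of the Painlev\'e test. We express $\omega_{0,3}$ through the linearized flow, which branches where a trajectory reaches infinity.

Consider $x$ as a function of the initial point $(e^\xi,\eta)$ of the trajectory, and put $\chi_w=(\partial_\eta x/\partial_\xi x)|_{\eta=0}$. For $Z^\ini=1$ and $n=3$, the leading term of $\sum_rA_r\prod_iu_i^{r_i}$ is $\hbar\sum_iu_i\prod_{j\neq i}z_iz_j/(z_i-z_j)^2$. So~\eqref{eq:closed} gives
\begin{equation}\label{eq:03}
\omega_{0,3}=-\sum_{i=1}^3d_i\bigg(\frac{\chi_w(z_i)}{d\xi_i^2}\prod_{j\neq i}B(z_i,z_j)\bigg).
\end{equation}
This does not involve the $\hbar^2$-terms of $\cH$. The summands with $i=2,3$ are rational in $z_1$. Hence $\omega_{0,3}$ is multivalued in $z_1$, for generic $z_2$ and $z_3$, whenever $\chi_w$ is multivalued.

Let $r=\deg K\geq2$. For $E$ in a bounded set, the curve $K(y)+V(X)=E$ is covered near infinity by punctured discs with coordinate $\epsilon=X^{-1/r}$. On each of them $\epsilon^dy$ is holomorphic in $(\epsilon,E)$ and non-zero, including at $\epsilon=0$. Along the flow $dt=-d\log X/K'(y)$. So a trajectory in such a disc satisfies
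\begin{equation}\label{eq:theta}
t-T=\theta(\epsilon,E)\coloneqq\int_0^\epsilon\frac{r\,d\epsilon}{\epsilon K'(y)}=c\,\epsilon^{d(r-1)}(1+O(\epsilon)),\qquad c\neq0,
\end{equation}
where $T$ is the time at which it reaches infinity. Consider $X$ as a function of $(\theta,E)$ and put $\kappa=\partial_EX/\partial_\theta X$. This is a convergent Puiseux series in $\theta$, with coefficients holomorphic in $E$.

\begin{lemma}\label{lem:kappa}
If $\kappa$ contains only integer powers of $\theta$, then $(K,V)$ is of type (b).
\end{lemma}

\begin{proof}
We have $\kappa=-\partial_E\theta$ at fixed $X$, and therefore $\partial_\theta\kappa=K''(y)/K'(y)^2$. The leading exponent of this series is $r/(r-1)$, so $r=2$. Then $K'(y)^2$ is meromorphic in $\theta$ with a double pole. Hence $y$ is meromorphic, and so is $V(X)=E-K(y)$.

Apply $X\partial_X=-K'(y)^{-1}\partial_\theta$ repeatedly and solve a Vandermonde system. This shows that every monomial $X^k$ of $V$ is meromorphic in $\theta$. Its leading exponent is $-2k/d$, so $k\in\{d/2,d\}$.
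\end{proof}

\begin{proof}[Proof of proposition~\ref{prop:branch}]
We first find a point where the flow escapes to infinity and which can be reached by continuation in $z$ alone. Let $R(z)$ be the radius of convergence in $t$ of $\varphi_t(z,0)$. It is lower semicontinuous, and the flow is holomorphic on $\{|t|<R(z)\}$. By Hartogs' theorem $-\log R$ is subharmonic.

The origin is a fixed point, so $R(0)=\infty$. For generic $z$ the level curve through $(z,0)$ is smooth and contains a path from $(z,0)$ to infinity that avoids $X=0$. By~\eqref{eq:theta} this path is traversed in finite complex time, so $R(z)<\infty$. By the maximum principle, the minimum $R_*$ of $R$ on $|z|\leq1$ is attained at a point $z_*$ with $|z_*|=1$, and $R>R_*$ on $|z|<1$.

There is a point $t_*$ with $|t_*|=R_*$ such that $\varphi_t(z_*,0)\to\infty$ as $t\to t_*$ along the radius. So this trajectory and its neighbours enter one of the discs above. This defines holomorphic functions $E(\xi,\eta)$ and $T(\xi,\eta)$ near the initial point. They are local coordinates, because $(E,\theta)$ are local coordinates and the flow is a local biholomorphism. Write $T(z)$ for the restriction to $\eta=0$. We have $T(z_*)=t_*$, while $|T(z)|\geq R(z)>R_*$ for nearby $z$ with $|z|<1$. Thus $T(z)$ is not constant.

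Choose such a point $z_\circ$ close to $z_*$. On the segment $[0,z_\circ]$ the minimum of $R$ exceeds $R_*$. Hence for all $t$ close enough to $t_*$, the function $\chi_0$ continues meromorphically along this segment. In a neighbourhood of $z_*$ its further continuation is
\[
\chi_0=\frac{\kappa\,\partial_\eta E-\partial_\eta T}{\kappa\,\partial_\xi E-\partial_\xi T},\qquad\kappa=\kappa\big(t-T(z),V(z)\big).
\]
This is an invertible M\"obius function of $\kappa$ with holomorphic coefficients.

By lemma~\ref{lem:kappa}, the series $\kappa(e^{2\pi i}\theta,E)-\kappa(\theta,E)$ is not zero. Take $z'$ close to $z_*$ such that $T'(z')\neq0$ and the leading coefficient of this series does not vanish at $E=V(z')$. For $t=T(z')$, a small loop around $z'$ changes $\kappa$, and hence $\chi_0$. These values of $t$ fill a non-empty open set.

Finally, $x=\tilde x+\log(1-wy)$ shows that $\chi_w$ is a M\"obius function of $w$. Its two branches differ at $w=0$, so they agree for at most two values of $w$. The proposition now follows from~\eqref{eq:03}.
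\end{proof}

\end{document}
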